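\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\bC{\mathbb C}
\newcommand\bG{\mathbb G}
\newcommand\bM{\mathbb M}
\newcommand\bR{\mathbb R}
\newcommand\bX{\mathbb X}
\newcommand\bY{\mathbb Y}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Generic quantum rigidity beyond isometries}
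\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that outside a $\sigma$-porous set, compact metric measure spaces admit no non-trivial Lipschitz actions of compact quantum groups, whether or not these preserve the metric or the measure. The same holds among geodesic spaces and among the metrics on any fixed perfect compact space. With ``meager'' in place of ``$\sigma$-porous'', it holds for any prescribed modulus of continuity.

We also prove that every compact metric space has a quantum isometry group, and that the two standard notions of isometric quantum action coincide. This answers two questions of Goswami and confirms a conjecture of Chirvasitu.
\end{abstract}

\section*{Introduction}

A compact quantum group $\bG$ acts on a compact space $X$ through a coaction $\beta:C(X)\to C(X)\otimes C(\bG)$. When $X$ carries a metric there are two established ways of asking that $\beta$ be isometric. Goswami \cite{gos} requires that it preserve the distance function, while Quaegebeur and Sabbe \cite{qs} require that it not increase Lipschitz constants.

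Most finite graphs have no quantum symmetry \cite{lmr}. The continuous counterpart of this fact is the following theorem of Chirvasitu \cite[Theorem 3.5]{chi-gen}.

\begin{theorem}[Chirvasitu]\label{th.old}
In the space $\bY$ of compact metric measure spaces, those admitting a non-trivial isometric, measure-preserving action of a compact quantum group form a meager set.
\end{theorem}

The proof, by coherent algebras, starts from finite spaces with no repeated distances. A generic point of Gromov--Hausdorff space also has no repeated distances, as shown by Rouyer \cite{rou} (see also \cite{chi-loose}). Ishiki \cite{ish1} proved the same for the generic point of the space $\Met(X)$ of compatible metrics on a zero-dimensional compact $X$. In positive dimension distances always repeat. There, using a theorem of Niemiec, Ishiki \cite{ish2} recently showed that the generic metric on a compact metrizable space with at least three points has no \emph{classical} isometries other than the identity.

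All of these results concern maps that preserve distances exactly. We show that generic rigidity needs no such assumption. Call an action \emph{Lipschitz} if it sends Lipschitz functions to Lipschitz $C(\bG)$-valued functions, and \emph{$\omega$-continuous} if it sends them to functions with modulus of continuity $O(\omega)$. Our main result is the following (see Theorem \ref{th.gen} and Corollary \ref{cor.gen}).

\begin{theorem}\label{th.main}
Let $\bX$ be one of the following:
\begin{itemize}
\item the space $\bY$;
\item Gromov--Hausdorff space, or its subspace of geodesic spaces or of $\bR$-trees;
\item $\Met(X)$, for a compact metrizable space $X$ with at most one isolated point.
\end{itemize}
The members of $\bX$ admitting a non-trivial Lipschitz action of a compact quantum group form a $\sigma$-porous set. For every modulus $\omega$, those admitting a non-trivial $\omega$-continuous action form a meager set. In particular, the generic member of $\bX$ admits no non-trivial H\"older action.
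\end{theorem}

Isometric actions are Lipschitz and $\sigma$-porous sets are meager, so this contains Theorem \ref{th.old}. It removes both invariance hypotheses, makes the exceptional set smaller, and allows the topology of the space to be prescribed. The modulus must be chosen before the space, and two isolated points cannot be allowed (Remark \ref{re.sharp}).

Dropping the measure raises a prior question: does a bare metric space have a \emph{quantum isometry group}, that is, a universal isometric action? This was asked in \cite{bgs,gos}. The answer was known to be positive for subsets of Euclidean space \cite{gos}, for Riemannian manifolds and spaces with a uniformly distributed measure \cite{cg}, and for countable spaces \cite{chi-loose}. Goswami also asked whether the two notions of isometry agree. They do for finite spaces \cite{qs}; Chirvasitu \cite{chi-sym} proved one implication in general and conjectured the other. We settle both questions (Theorems \ref{th.equiv} and \ref{th.exist}).

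\begin{theorem}
An action on a compact metric space is isometric in the sense of Goswami if and only if it is isometric in the sense of Quaegebeur and Sabbe. Every compact metric space has a quantum isometry group.
\end{theorem}

For this quantum group, generic triviality holds in every topological type but one (Theorem \ref{th.iso}).

\begin{theorem}
Let $X$ be a compact metrizable space with $|X|\ne 2$. For all $d$ outside a $\sigma$-porous subset of $\Met(X)$, the quantum isometry group of $(X,d)$ is trivial.
\end{theorem}

Section \ref{se.prel} fixes terminology. Section \ref{se.orb} proves the main tool, Proposition \ref{pr.pack}: local packing numbers are comparable along quantum orbits. Section \ref{se.iso} deals with isometric actions. In Section \ref{se.gen} we show that generically no such comparison of packing numbers is possible, and deduce the rigidity theorems.

\section{Preliminaries}\label{se.prel}

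\subsection{Compact quantum groups}

We use \cite{nt} for background. For a compact quantum group $\bG$ we write $\Delta$ for the comultiplication of $C(\bG)$ and $h$ for the Haar state. The dense Hopf $*$-subalgebra is $\cO(\bG)$, with counit $\varepsilon$ and antipode $\kappa$. The state $h$ is faithful on $\cO(\bG)$, so this algebra embeds in the reduced $C^*$-algebra $Q:=C_r(\bG)$.

If $\bG$ is of Kac type, then $h$ is a faithful trace on $Q$, and $\kappa$ extends to an involutive, $h$-preserving $*$-anti-automorphism of $Q$.

\subsection{Actions on spaces}

Throughout, $(X,d)$ is a non-empty compact metric space, $d_x:=d(x,-)$, and $B(x,r)$ is the open ball. A measure is \emph{faithful} if it has full support.

An \emph{action} is a unital $*$-homomorphism $\beta:C(X)\to C(X)\otimes C(\bG)$ such that $(\beta\otimes\id)\beta=(\id\otimes\Delta)\beta$ and $\beta(C(X))(1\otimes C(\bG))$ spans a dense subspace. It is \emph{trivial} if $\beta(f)=f\otimes 1$ for all $f$. There is a dense unital $*$-subalgebra $\cA\subseteq C(X)$ on which $\beta$ restricts to a Hopf-algebraic coaction $f\mapsto f_0\otimes f_1\in\cA\otimes\cO(\bG)$; see \cite{dc}.

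Put $\beta_x(f):=\beta(f)(x)$. Replacing $C(\bG)$ by the $C^*$-subalgebra generated by these elements, we always assume that the action is faithful. By a theorem of Huang \cite{hua}, $\bG$ is then of Kac type. We thus have $*$-homomorphisms
\[
\pi_x:C(X)\xrightarrow{\ \beta_x\ }C(\bG)\longrightarrow Q,\qquad \sigma_x:=\kappa\circ\pi_x ,
\]
depending continuously on $x$ in the point-norm topology. Classically these are $f\mapsto f(xg)$ and $f\mapsto f(xg^{-1})$.

A probability measure $\mu$ is \emph{invariant} if $\int\beta_x(f)\dd\mu(x)=\mu(f)1$ for all $f$. Set
\[
\mu_x:=h\circ\beta_x,\qquad (Ef)(x):=\mu_x(f),\qquad O_x:=\supp\mu_x .
\]
Invariance of $h$ shows that $\beta(Ef)=Ef\otimes1$, that each $\mu_x$ is invariant, and that $\mu$ is invariant if and only if $\mu\circ E=\mu$. As in \cite{hua}, we call $O_x$ the \emph{orbit} of $x$. We say that $x$ is \emph{fixed} if $O_x=\{x\}$. If all points are fixed then $E=\id$, and the action is trivial.

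\begin{definition}
A \emph{modulus} is a homeomorphism $\omega$ of $[0,\infty)$. An action is \emph{$\omega$-continuous} if for every Lipschitz $f$ there is a constant $C_f$ with
\[
\|\pi_x(f)-\pi_y(f)\|\le C_f\,\omega(d(x,y)),\qquad x,y\in X.
\]
It is \emph{Lipschitz} if this holds for $\omega(t)=t$, and \emph{H\"older} if every Lipschitz $f$ satisfies it for some power of $t$. It is \emph{isometric} \cite{gos} if $\pi_x(d_y)=\sigma_y(d_x)$ for all $x,y$.
\end{definition}

Using the reduced norm here only enlarges the classes of actions considered. H\"older actions are $\omega$-continuous for the single modulus $\omega(t)=t+1/\log(e+1/t)$. By the uniform boundedness principle, applied to the Lipschitz functions vanishing at a base point, every $\omega$-continuous action has a constant $L>0$ such that
\begin{equation}\label{eq.L}
\|\pi_x(f)-\pi_y(f)\|\le L\,\Lip(f)\,\omega(d(x,y)).
\end{equation}

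\subsection{Spaces of metric spaces}

Let $\bM$ be the set of isometry classes of compact metric spaces, with the Gromov--Hausdorff distance. This distance is half the infimum of the distortions of correspondences \cite[Theorem 7.3.25]{bbi}.

Let $\bY$ be the set of isomorphism classes of compact metric spaces with a faithful probability measure. Fix $p\ge1$. We metrize $\bY$ by the infimum, over isometric embeddings in a common space, of the larger of two quantities: the Hausdorff distance between the spaces and the $p$-Wasserstein distance between the measures. The usual passage between approximate isometries and common embeddings shows that this is within a constant factor of the distance $D_p$ of \cite[Definition 1.6]{chi-gen}. Our proofs apply unchanged to the Gromov--Hausdorff--Prokhorov metric.

Finally, $\Met(X)$ carries the supremum distance.

All of these are Baire spaces. Indeed, $\bM$ is complete, and its subspaces of geodesic spaces and of $\bR$-trees are closed. The space $\bY$ is a $G_\delta$ in the complete space obtained by allowing non-faithful measures, and $\Met(X)$ is a $G_\delta$ in the complete space of continuous pseudometrics.

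\begin{definition}
A subset $\cE$ of a metric space is \emph{porous} if there are $c,r_0>0$ such that every ball of radius $r\le r_0$ centered in $\cE$ contains a ball of radius $cr$ disjoint from $\cE$. A countable union of porous sets is \emph{$\sigma$-porous}.
\end{definition}

\section{Orbits and packing numbers}\label{se.orb}

Fix an action $\beta$. We first need a faithful invariant measure. Its existence amounts to injectivity of the reduced action \cite{gj}, which was proved for isometric actions in \cite{chi-sym}. It is in fact automatic. The proof adapts the argument of Banica and Vergnioux \cite{bv} that subexponential growth implies amenability.

\begin{lemma}\label{le.orb}
We have $x\in O_x$, and $\mu_a=\mu_x$ whenever $a\in O_x$. Consequently the orbits partition $X$, and there is a faithful invariant probability measure.
\end{lemma}
\begin{proof}
Let $f\in\cA$ and let $V\subseteq\cA$ be a finite-dimensional subcomodule containing $f$. The span $V^n$ of $n$-fold products is a subcomodule, of dimension at most $(n+1)^{\dim V}$ by commutativity. The space $W:=\beta_x(V^n)\subseteq\cO(\bG)$ satisfies $\Delta W\subseteq W\otimes\cO(\bG)$.

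Choose a basis $(w_j)$ of $W$ with $h(w_i^*w_j)=\delta_{ij}$, and write $\Delta w_j=\sum_i w_i\otimes u_{ij}$. Invariance of $h$ gives $u^*u=1$. Being the matrix of a comodule, $u$ is invertible, hence unitary. So $s:=\sum_j w_jw_j^*$ satisfies $\Delta s=s\otimes1$, that is, $s=\varepsilon(s)1$. The $w_j$ lie in a commutative $*$-algebra, and therefore
\[
\sum_j|\varepsilon(w_j)|^2=\varepsilon(s)=h(s)=\dim W.
\]
By Cauchy--Schwarz,
\[
|f(x)|^{2n}=|\varepsilon(\beta_x(f^n))|^2\le(n+1)^{\dim V}\mu_x(|f|^{2n}).
\]
Taking roots and letting $n\to\infty$ gives $|f(x)|\le\sup_{O_x}|f|$. By density this holds for all $f\in C(X)$, so $x\in O_x$.

If $F=Ef$ then $\beta_x(F)=F(x)1$, whence $\mu_x(|F-F(x)|^2)=0$. Thus $\mu_a(f)=F(a)=F(x)=\mu_x(f)$ for $a\in O_x$. For the last claim take $\sum_{n\ge1}2^{-n}\mu_{x_n}$, with $(x_n)$ dense in $X$.
\end{proof}

Let $\mu$ be any faithful invariant probability measure, and put $[g,f]:=\int g(x)\beta_x(f)\dd\mu(x)$. For $f,g\in\cA$, invariance gives
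\begin{equation}\label{eq.alg}
\kappa[f,g]=\mu(fg_0)\kappa(g_1)=\mu(f_0g_0)f_1g_1\kappa(g_2)=\mu(f_0g)f_1=[g,f].
\end{equation}
By continuity we obtain the following change-of-variables formula (compare \cite[\S3]{gos}):
\begin{equation}\label{eq.dual}
\int F(x)\,\pi_x(g)\dd\mu(x)=\int g(a)\,\sigma_a(F)\dd\mu(a),\qquad F,g\in C(X).
\end{equation}

Classically, if a group element sends $x$ close to $b$, then its inverse sends $b$ close to $x$. The next lemma is a quantum version of this. It is essential that the error is proportional to $\mu_x(g)$, however small that may be.

\begin{lemma}\label{le.key}
Let $f,g\in C(X)$ with $f$ real and $g\ge0$, and let $b\in X$. Suppose that $\|\pi_a(f)-\pi_b(f)\|\le t$ for all $a\in\supp g$. Then
\[
\bigl|h\bigl(\pi_x(g)\sigma_b(f)\bigr)-f(x)\mu_x(g)\bigr|\le t\,\mu_x(g),\qquad x\in X.
\]
\end{lemma}
\begin{proof}
Let $F\ge0$ be continuous. Applying \eqref{eq.dual} to $F$ and to $Ff$ gives
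\[
\int F(x)\Bigl(h\bigl(\pi_x(g)\sigma_b(f)\bigr)-f(x)\mu_x(g)\Bigr)\dd\mu(x)
=\int g(a)\,h\Bigl(\sigma_a(F)\bigl(\sigma_b(f)-\sigma_a(f)\bigr)\Bigr)\dd\mu(a).
\]
Since $h$ is a trace and $\kappa$ is isometric, the right side has absolute value at most
\[
t\int g(a)\,h(\sigma_a(F))\dd\mu(a)=t\int F(x)\,\mu_x(g)\dd\mu(x).
\]
The functions integrated against $F$ are real and continuous, $F\ge 0$ is arbitrary, and $\mu$ is faithful. The inequality therefore holds pointwise.
\end{proof}

For $A\subseteq X$, let $P(A,\delta)$ be the largest size of a \emph{$\delta$-separated} subset of $A$, meaning one whose distinct points are at distance at least $\delta$.

\begin{proposition}\label{pr.pack}
Suppose the action satisfies \eqref{eq.L}. Let $a\in O_x$ and let $V$ be an open neighborhood of $a$. Then there are a neighborhood $U$ of $x$ and a constant $C$ such that
\[
P(U,\delta)\le C\,P\Bigl(V,\ \omega^{-1}\bigl(\tfrac{\delta}{4L}\bigr)\Bigr)\qquad\text{for all }\delta>0.
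\]
\end{proposition}
\begin{proof}
Choose a continuous $g:X\to[0,1]$ with $g(a)=1$ and $\supp g\subseteq V$. Then $c:=\mu_x(g)/2$ is positive, and $U:=\{x'\mid\mu_{x'}(g)>c\}$ is an open neighborhood of $x$.

Let $x_1,\dots,x_n\in U$ be $\delta$-separated, and put $f_i:=\max(0,1-2d_{x_i}/\delta)$. Then $f_i(x_i)=1$, $\Lip(f_i)\le2/\delta$ and $\sum_if_i\le1$.

Put $\eta:=\omega^{-1}(\delta/4L)$ and let $b_1,\dots,b_m$ be a maximal $\eta$-separated subset of $V$. The balls $B(b_j,\eta)$ cover $V$, so $g=\sum_jg_j$ with continuous $0\le g_j\le1$ supported in $B(b_j,\eta)$. By \eqref{eq.L}, Lemma \ref{le.key} applies to $f_i$, $g_j$ and $b_j$ with $t=\frac12$. It gives
\[
\tfrac12\,\mu_{x_i}(g_j)\le h\bigl(\pi_{x_i}(g_j)\sigma_{b_j}(f_i)\bigr)\le h\bigl(\sigma_{b_j}(f_i)\bigr)=\mu_{b_j}(f_i).
\]
Summing over $i$ and $j$ yields $nc/2\le m$, so we may take $C=2/c$.
\end{proof}

\section{Isometric actions}\label{se.iso}

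\subsection{The two notions of isometry}

We keep the action $\beta$ and the faithful invariant measure $\mu$. We begin with a variant of the description of intertwiners in \cite[Theorem 2.1]{chi-gen}.

\begin{lemma}\label{le.int}
Let $k\in C(X\times X)$ be real and symmetric. Put $k_x:=k(x,-)$ and $Kf(x):=\mu(k_xf)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\pi_x(k_y)=\sigma_y(k_x)$ for all $x,y$;
\item[(b)] $\pi_x(Kf)=\int k(x,y)\pi_y(f)\dd\mu(y)$ for all $x$ and $f$;
\item[(c)] $\beta K=(K\otimes\id)\beta$.
\end{enumerate}
If $\kappa$ is bounded on $C(\bG)$, they are also equivalent to $\beta_x(k_y)=\kappa\beta_y(k_x)$ for all $x,y$.
\end{lemma}
\begin{proof}
Integrating (a) against $f(y)\dd\mu(y)$ and using \eqref{eq.dual} gives (b). The step is reversible because $\mu$ is faithful. The same argument in $C(\bG)$ shows that (c) is equivalent to the last condition.

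Condition (c) says that $[g,Kf]=[Kg,f]$ for all $f,g\in\cA$, and (b) says that this holds after mapping to $Q$. It thus suffices to see that both sides lie in $\cO(\bG)$. This is clear for $[Kg,f]$. For fixed $g\in\cA$, \eqref{eq.alg} shows that the elements $[g,F]$ with $F\in\cA$ lie in one finite-dimensional subspace of $\cO(\bG)$. By continuity so does $[g,Kf]$.
\end{proof}

Left multiplication by $\pi_x$ and right multiplication by $\pi_y$ are commuting representations of $C(X)$ on $L^2(Q,h)$. Together they represent $C(X\times X)$. Applying this representation to the vector $1$ gives a contraction $m_{x,y}:C(X\times X)\to L^2(Q,h)$ and a probability measure $\nu_{x,y}$ on $X\times X$, with
\[
m_{x,y}(g\otimes f)=\pi_x(g)\pi_y(f),\qquad \nu_{x,y}(g\otimes f)=h(\pi_x(g)\pi_y(f)),\qquad \|m_{x,y}(k)\|^2=\nu_{x,y}(|k|^2).
\]
Both depend continuously on $(x,y)$, and the marginals of $\nu_{x,y}$ are $\mu_x$ and $\mu_y$.

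\begin{theorem}\label{th.equiv}
The following are equivalent:
\begin{enumerate}
\item[(1)] the action is isometric;
\item[(2)] each $\nu_{x,y}$ is supported on $\{(a,b)\mid d(a,b)=d(x,y)\}$;
\item[(3)] $\|\pi_x(f)-\pi_y(f)\|\le d(x,y)$ for all $x,y$ and all real $1$-Lipschitz $f$.
\end{enumerate}
\end{theorem}

That (1) implies (3) was proved in \cite{chi-sym}, also by means of couplings. We include a short proof.

\begin{proof}
Let $K$ be the integral operator with kernel $d$. Double integrals are taken against $\dd\mu(x)\dd\mu(y)$.

\medskip\noindent{\bf (1) $\Rightarrow$ (2).} For $k\in C(X\times X)$ we have
\[
\iint\nu_{x,y}(k)=\iint k(x,y),\qquad \iint d(x,y)\,\nu_{x,y}(k)=\iint d(x,y)\,k(x,y).
\]
Indeed, for $k=g\otimes f$ these follow from invariance of $\mu$ and Lemma \ref{le.int}(b), and the general case follows by density. Taking $k=d^2$ in the first identity and $k=d$ in the second gives $\iint\nu_{x,y}\bigl((d-d(x,y))^2\bigr)=0$. The integrand is continuous and non-negative, so it vanishes identically.

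\medskip\noindent{\bf (2) $\Rightarrow$ (1).} Checking on elementary tensors shows that $\int m_{x,y}(k)\dd\mu(y)=\pi_x((\id\otimes\mu)k)$. Take $k(a,b)=d(a,b)f(b)$. By (2) we have $m_{x,y}(k)=d(x,y)\pi_y(f)$, and we obtain Lemma \ref{le.int}(b).

\medskip\noindent{\bf (2) $\Rightarrow$ (3).} Put $r=d(x,y)$. Let $p_t$ and $q_t$ be the spectral projections of $\pi_x(f)$ and $\pi_y(f)+r$ for $(t,\infty)$, in the von Neumann algebra of $(Q,h)$. Then
\[
h(p_t(1-q_t))=\nu_{x,y}\{(a,b)\mid f(a)>t\ge f(b)+r\}=0,
\]
so $p_t\le q_t$. Integrating over $t$ gives $\pi_x(f)\le\pi_y(f)+r$. Now exchange $x$ and $y$.

\medskip\noindent{\bf (3) $\Rightarrow$ (2).} Fix $x$. We first claim that for all $y\in X$, $a\in O_x$ and states $\varphi$ of $Q$,
\begin{equation}\label{eq.claim}
\varphi(\pi_x(d_a))=0\quad\Longrightarrow\quad\varphi\bigl((\pi_y(d_a)-d(x,y))^2\bigr)=0.
\end{equation}
By (3), the element $A_y:=\pi_x(d_a)+d(x,y)-\pi_y(d_a)$ is positive. If $\varphi(\pi_x(d_a))=0$, then
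\[
0\le\int\varphi(A_y)\dd\mu(y)=\mu(d_x)-\mu(d_a).
\]
Such a state exists for every $a\in O_x$, because faithfulness of $h$ gives $\pi_x(C(X))\cong C(O_x)$. Hence $\mu(d_a)\le\mu(d_x)$ whenever $a\in O_x$. This relation is symmetric by Lemma \ref{le.orb}, so equality holds, and $\varphi(A_y)=0$ for all $y$. The positive operators $A_y$ and $\pi_x(d_a)$ thus both annihilate the GNS vector of $\varphi$. So does their difference, which proves \eqref{eq.claim}.

Now fix $y$ and $\eta>0$. The set $O_x$ and the state space of $Q$ are compact. By \eqref{eq.claim} there is therefore $\delta\in(0,\eta)$ such that, for $a\in O_x$,
\[
\varphi(\pi_x(d_a))\le\delta\quad\Longrightarrow\quad\varphi\bigl((\pi_y(d_a)-d(x,y))^2\bigr)\le\eta.
\]
Take a finite partition of unity $(g_i)$ whose supports have diameter at most $\delta$. Discard the $g_i$ with $\mu_x(g_i)=0$, and for the others choose $a_i\in O_x\cap\supp g_i$. As $h$ is a trace, $\varphi_i:=h(\pi_x(g_i)\,\cdot\,)/\mu_x(g_i)$ is a state. It satisfies $\varphi_i(\pi_x(d_{a_i}))\le\delta$, and so
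\[
\int g_i(a)\bigl(d(a_i,b)-d(x,y)\bigr)^2\dd\nu_{x,y}(a,b)\le\eta\,\mu_x(g_i).
\]
Summing over $i$, and using $|d(a,b)-d(a_i,b)|\le\delta$ for $a\in\supp g_i$, we get
\[
\nu_{x,y}\bigl((d-d(x,y))^2\bigr)\le2\eta+2\eta^2 .
\]
Let $\eta\to0$.
\end{proof}

\begin{remark}
The Quaegebeur--Sabbe condition is that $(\id\otimes\varphi)\beta$ not increase Lipschitz constants, for every state $\varphi$ of $C(\bG)$. It implies (3). By the theorem and Lemma \ref{le.int}, it therefore implies condition (D) of \cite{chi-sym}, namely $\beta_x(d_y)=\kappa\beta_y(d_x)$. That paper shows that (D) implies each of the Wasserstein conditions $(\mathrm{Lip}_p)$, and that each of these implies the Quaegebeur--Sabbe condition. So all of them are equivalent, as conjectured there.
\end{remark}

\subsection{Quantum isometry groups}

As explained in \cite{cg}, the obstacle to constructing a universal action is that different actions might preserve different measures. The next result removes it. Step 3 of the proof is Christensen's uniqueness argument for uniformly distributed measures \cite{chr}; that theorem is also behind the special case treated in \cite{cg}. Put $\theta_m(t):=\max(0,1-mt)$ for $m\ge1$.

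\begin{proposition}\label{pr.meas}
Every compact metric space has a faithful probability measure that is invariant under all isometric actions.
\end{proposition}
\begin{proof}
The operators $E$ of all isometric actions form a set of contractions on the separable space $C(X)$. Choose a sequence $(E_n)_{n\ge1}$ that is dense in this set for the strong operator topology, and an action giving rise to each $E_n$. It suffices to find a faithful $\mu$ with $\mu\circ E_n=\mu$ for all $n$. Call a closed set \emph{saturated} if it contains the orbits of its points under all the chosen actions.

\medskip\noindent{\bf Step 1: $X$ is a union of minimal non-empty saturated sets.} Let $Z\ne\emptyset$ be saturated. Let $a\in O_x$ for one of the actions, and let $z\in Z$ be nearest to $x$. The support of $\nu_{x,z}$ lies in $O_x\times O_z$ and projects onto $O_x$. By Theorem \ref{th.equiv} there is thus $b\in O_z\subseteq Z$ with $d(a,b)=d(x,z)$. Hence $d(a,Z)\le d(x,Z)$, and by symmetry equality holds. So the level sets of $d(-,Z)$ are saturated.

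Let $Z_x$ be the smallest saturated set containing $x$, and let $\emptyset\ne Z\subseteq Z_x$ be saturated. The level set of $d(-,Z)$ through $x$ contains $Z_x$, hence $Z$. This forces $x\in Z$, so $Z=Z_x$.

\medskip\noindent{\bf Step 2: measures with constant potentials.} Fix a minimal $Z$. The Markov operator $T:=\sum_n2^{-n}E_n$ preserves the probability measures on $Z$, and so fixes one of them, say $\lambda$. For a measure $\lambda'$ put
\[
\Phi_m\lambda'(x):=\int\theta_m(d(x,y))\dd\lambda'(y).
\]
For an isometric action, functional calculus gives $\pi_x(\theta_m\circ d_y)=\sigma_y(\theta_m\circ d_x)$. Applying $h$ and integrating in $y$, we find
\begin{equation}\label{eq.pot}
E_n(\Phi_m\lambda)=\Phi_m(\lambda\circ E_n).
\end{equation}
In particular $T$ fixes $\Phi_m\lambda$. The set where $\Phi_m\lambda|_Z$ attains its maximum is therefore saturated, and by minimality $\Phi_m\lambda$ equals a constant $c_m$ on $Z$. Evaluating at a point of $\supp\lambda$ shows that $c_m>0$. Since this holds for all $m$, we get $\supp\lambda=Z$.

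\medskip\noindent{\bf Step 3: invariance.} The measure $\lambda':=\lambda\circ E_n$ lives on $Z$, and by \eqref{eq.pot} we also have $\Phi_m\lambda'=c_m$ on $Z$. For $f\in C(X)$, then,
\[
c_m\,|\lambda(f)-\lambda'(f)|=\Bigl|\iint\theta_m(d(x,y))\bigl(f(x)-f(y)\bigr)\dd\lambda(x)\dd\lambda'(y)\Bigr|
\le c_m\sup_{d(x,y)\le1/m}|f(x)-f(y)|.
\]
Dividing by $c_m$ and letting $m\to\infty$ gives $\lambda'=\lambda$.

Finally, take a dense sequence $(x_j)$ in $X$ and such a measure $\lambda_j$ on each $Z_{x_j}$, and set $\mu:=\sum_{j\ge1}2^{-j}\lambda_j$.
\end{proof}

Once the measure is fixed, the existence of a universal action is known \cite{cg}. We include the construction, which follows the filtration method of \cite{bs}.

\begin{theorem}\label{th.exist}
Every compact metric space $(X,d)$ has a quantum isometry group. That is, there is a faithful isometric action $\beta^u$ of a compact quantum group $\bG^u$ such that each isometric action is of the form $(\id\otimes\phi)\beta^u$ for a unique morphism $\phi:C(\bG^u)\to C(\bG)$ intertwining the comultiplications.
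\end{theorem}
\begin{proof}
Take $\mu$ as in Proposition \ref{pr.meas}. Let $K$ and $K_m$ be the integral operators with kernels $d$ and $\theta_m\circ d$. They are compact and self-adjoint on $L^2(\mu)$, and map it boundedly into $C(X)$. By Lemma \ref{le.int} they commute with every isometric action.

Call a finite-dimensional subspace of $C(X)$ \emph{stable} if it is closed under conjugation and invariant under every isometric action. Eigenspaces of $K_m$ for non-zero eigenvalues are stable. So are sums, products and $K$-images of stable spaces. Each isometric action gives a unitary representation on $L^2(\mu)$, so the orthogonal complement of one stable space in another is stable.

Let $\cB$ be the smallest $K$-invariant unital algebra containing those eigenspaces. By the preceding paragraph, $\cB$ is the orthogonal direct sum of countably many stable spaces $V_0=\bC1,V_1,\dots$. Its uniform closure is a $C^*$-algebra containing every $K_mf$, by the spectral theorem. Since $K_m1>0$ and $K_mf/K_m1\to f$ uniformly, $\cB$ is dense in $C(X)$.

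Choose a real orthonormal basis of each $V_p$, with $1$ as the basis of $V_0$, and let $(e_i)$ be their union. Let $C(\bG^u)$ be the universal $C^*$-algebra generated by the entries of unitary matrices $u^p$ of size $\dim V_p$, subject to the following relations:
\begin{itemize}
\item all entries are self-adjoint, and $u^0=1$;
\item each component $V_p\otimes V_q\to V_r$ of the multiplication intertwines $u^p\otimes u^q$ with $u^r$;
\item each component $V_p\to V_r$ of $K$ intertwines $u^p$ with $u^r$.
\end{itemize}
Put $u:=\bigoplus_pu^p$. The relations are preserved by $\Delta(u_{ij}):=\sum_ku_{ik}\otimes u_{kj}$. As the $u^p$ are unitary and equal to their conjugates, this defines a compact quantum group.

The formula $\beta^u(e_j):=\sum_ie_i\otimes u_{ij}$ defines a unital $*$-homomorphism on $\cB$. Represent $C(\bG^u)$ faithfully on a Hilbert space $\mathcal H$, and view $u$ as a unitary on $L^2(\mu)\otimes\mathcal H$. Multiplicativity gives $\beta^u(f)=u(f\otimes1)u^*$ for $f\in\cB$. Since $\mu$ is faithful, $\beta^u$ is isometric for the $C^*$-norms and extends to $C(X)$. The extension is coassociative, and satisfies the density condition because the $u^p$ are invertible. It is faithful, preserves $\mu$ and commutes with $K$. By Lemma \ref{le.int} it is an isometric action.

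For any isometric action, the matrices of its restrictions to the $V_p$ satisfy the defining relations. This gives $\phi$, which is unique because the $u_{ij}$ generate $C(\bG^u)$.
\end{proof}

\section{Generic rigidity}\label{se.gen}

\subsection{Dominant points}

Fix a modulus $\omega$. Proposition \ref{pr.pack} yields a purely metric criterion for a point to be fixed.

\begin{definition}
Let $k$ be a positive integer. A point $x\in X$ is \emph{$k$-dominant} if for some $\delta>0$
\[
P\bigl(B(x,1/k),\ \delta\bigr)>k\,P\bigl(X\setminus B(x,2/k),\ \omega^{-1}(\delta/k)\bigr).
\]
\end{definition}

\begin{lemma}\label{le.dom}
A point that is $k$-dominant for all $k$ is fixed by every $\omega$-continuous action.
\end{lemma}
\begin{proof}
Suppose $x\ne a\in O_x$, and apply Proposition \ref{pr.pack} with $V=B(a,d(x,a)/2)$. For large $k$ we have $B(x,1/k)\subseteq U$, $V\subseteq X\setminus B(x,2/k)$ and $k\ge\max(C,4L)$. For such $k$ the point $x$ is not $k$-dominant.
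\end{proof}

Rouyer \cite{rou} observed that the covering numbers of a generic compact space oscillate wildly with the scale. We need a local and quantitative version, in which each region dominates all the others at a scale of its own.

Let $S(n,\delta)$ be the \emph{star} made of $n$ segments of length $\delta/2$ joined at a common center, with its path metric. Its diameter is at most $\delta$, and its $n$ tips are $\delta$-separated.

\begin{definition}
Let $z_1,\dots,z_N\in X$ and $S_i=S(n_i,\delta_i)$. A \emph{graft} of the $S_i$ at the $z_i$ is a closed subset $X'$ of $X\times S_1\times\dots\times S_N$, with the sum metric, such that:
\begin{itemize}
\item if $(x,s_1,\dots,s_N)\in X'$ and $d(x,z_i)\ge\delta_i$, then $s_i$ is the center of $S_i$;
\item every tip of every $S_i$ occurs as the $S_i$-coordinate of a point of $X'$.
\end{itemize}
We write $q:X'\to X$ for the projection.
\end{definition}

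We use two kinds of graft.

\medskip\noindent{\bf Gluing.} Attach the center of each $S_i$ to $z_i$. This preserves the classes of geodesic spaces and of $\bR$-trees. If $X$ carries a faithful measure, mix it with an arbitrarily small multiple of the normalized length measure on the stars. In $\bM$ or $\bY$, the result is within distance $\sum\delta_i$ of $X$.

\medskip\noindent{\bf Remetrizing.} Suppose no $z_i$ is isolated, so that $B(z_i,\delta_i)$ contains $n_i$ disjoint open balls. Using bump functions, define a continuous map $X\to S_i$ as follows: the $j$th ball goes into the $j$th segment, with its center going to the tip, and all other points go to the center of $S_i$. The graph of the resulting map $X\to\prod_i S_i$ is a graft. It identifies with $(X,d')$, where $d'\in\Met(X)$ and $d\le d'\le d+\sum\delta_i$.

\medskip
Given $k$, $N$ and $0<r\le\frac1{4k}$, define
\begin{equation}\label{eq.scales}
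\delta_1:=\frac r4,\qquad \eta_i:=\omega^{-1}\Bigl(\frac{\delta_i}{2k}\Bigr),\qquad \delta_{i+1}:=\frac{\min(\delta_i,\eta_i)}8,\qquad s:=\delta_{N+1}.
\end{equation}
For $1\le i\le N$ we then have
\begin{equation}\label{eq.sums}
s+\sum_{j=1}^N\delta_j<\frac r2,\qquad s+\sum_{j=i+1}^N\delta_j<\frac{\eta_i}2,\qquad s<\frac{\delta_i}2 .
\end{equation}
Given $X$ as well, define the stars $S_i=S(n_i,\delta_i)$ recursively, choosing
\begin{equation}\label{eq.n}
n_i>k\,P\bigl(X\times S_1\times\dots\times S_{i-1},\ \eta_i/2\bigr).
\end{equation}
Note that $s$ depends neither on $X$ nor on the $n_i$.

\begin{lemma}\label{le.graft}
Let $X'$ be a graft of these stars at $z_1,\dots,z_N$. Let $Y$ be a compact metric space admitting a correspondence with $X'$ of distortion at most $s$. If $y\in Y$ corresponds to a point $x'$ with $d(qx',z_i)\le\frac1{4k}$ for some $i$, then $y$ is $k$-dominant.
\end{lemma}
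\begin{proof}
We check the definition at $\delta=\delta_i/2$, for which $\omega^{-1}(\delta/k)=\eta_i$.

Choose $n_i$ points of $X'$ whose $S_i$-coordinates are the tips. They are $\delta_i$-separated and project into $B(z_i,\delta_i)$. By \eqref{eq.sums}, corresponding points of $Y$ are $\delta_i/2$-separated and lie within $\delta_i+\frac1{4k}+\frac r2<\frac1k$ of $y$. Thus
\[
P(B(y,1/k),\delta_i/2)\ge n_i.
\]

Next take an $\eta_i$-separated subset of $Y\setminus B(y,2/k)$, and for each of its elements choose a corresponding point $w\in X'$. Each such $w$ satisfies
\[
d(qw,z_i)\ge\frac2k-\frac r2-\frac1{4k}>\delta_i,
\]
so its $S_i$-coordinate is the center. The distortion and the coordinates in $S_{i+1},\dots,S_N$ together account for less than $\eta_i/2$ of any distance, by \eqref{eq.sums}. The projections of the points $w$ to $X\times S_1\times\dots\times S_{i-1}$ are therefore distinct and $\eta_i/2$-separated. By \eqref{eq.n} there are fewer than $n_i/k$ of them.
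\end{proof}

\subsection{The rigidity theorems}

\begin{theorem}\label{th.gen}
The following sets are meager for every modulus $\omega$, and $\sigma$-porous for $\omega(t)=t$:
\begin{enumerate}
\item[(a)] in $\bY$, in $\bM$, or in the subspace of $\bM$ of geodesic spaces or of $\bR$-trees, the set of spaces admitting a non-trivial $\omega$-continuous action;
\item[(b)] in $\Met(X)$, for any compact metrizable $X$, the set of metrics admitting an $\omega$-continuous action under which some non-isolated point is not fixed.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (a)} Let $\cE_{k,N}$ be the set of spaces that have both a $\frac1{4k}$-net of at most $N$ points and a point that is not $k$-dominant. By Lemma \ref{le.dom}, these countably many sets cover the set in question.

Let $X\in\cE_{k,N}$, with net $z_1,\dots,z_N$ (repetitions allowed), and let $0<r\le\frac1{4k}$. Glue the stars given by \eqref{eq.scales} and \eqref{eq.n} at the $z_i$. The result $X'$ is within $r/2$ of $X$. Any $Y$ at distance less than $s/2$ from $X'$ admits a correspondence with $X'$ of distortion less than $s$. By Lemma \ref{le.graft}, every point of $Y$ is $k$-dominant.

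Thus the ball of radius $s/2$ about $X'$ lies in the ball of radius $r$ about $X$ and misses $\cE_{k,N}$. As $r$ is arbitrarily small, $\cE_{k,N}$ is nowhere dense. For $\omega(t)=t$ we have $s=\frac r4(16k)^{-N}$, so $\cE_{k,N}$ is porous.

\medskip\noindent{\bf (b)} Let $X^*$ be the compact set of non-isolated points, which does not depend on the metric. Let $\cE_{k,N}$ be the set of metrics for which $X^*$ contains both a $\frac1{4k}$-net of itself with at most $N$ points and a point that is not $k$-dominant in $X$. Repeat the argument, remetrizing instead of gluing and using the identity correspondence. Lemma \ref{le.graft} shows that for every metric within $s/2$ of $d'$, all points of $X^*$ are $k$-dominant.
\end{proof}

\begin{corollary}\label{cor.gen}
Theorem \ref{th.main} holds.
\end{corollary}
\begin{proof}
Only the case of $\Met(X)$ needs comment. The orbits partition $X$, so if all points but one are fixed, then the remaining point is fixed too.
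\end{proof}

For isometric actions, isolated points are no obstacle.

\begin{theorem}\label{th.iso}
Let $X$ be compact metrizable with $|X|\ne2$. The metrics $d\in\Met(X)$ whose quantum isometry group is non-trivial form a $\sigma$-porous set.
\end{theorem}
\begin{proof}
Let $D$ be the countable set consisting of the isolated points together with, if $X$ is infinite, one non-isolated point $z$. For an isolated point $p$ and $v,p',v'\in D\setminus\{p\}$, the set
\[
\{d\mid d(p,v)=d(p',v')\}
\]
is porous. Indeed, if $d$ belongs to it, then the ball of radius $r/4$ about the metric $d(x,y)+\frac r2|1_{\{p\}}(x)-1_{\{p\}}(y)|$ misses it and lies in the ball of radius $r$ about $d$.

Let $d$ lie outside all these sets, and outside the set of Theorem \ref{th.gen}(b) for $\omega(t)=t$. Consider an isometric action on $(X,d)$. It is Lipschitz by Theorem \ref{th.equiv}, so it fixes all non-isolated points. Suppose that $p\ne p'\in O_p$. Then $p$ and $p'$ are both isolated. By Theorem \ref{th.equiv}(2), for each $v\in X$ there is $v'\in O_v$ with $d(p',v')=d(p,v)$.

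If $X$ is infinite, take $v=z$. Then $v'=z$, so $d(p',z)=d(p,z)$, which we have excluded. If $X$ is finite, take $v\notin\{p,p'\}$. Then $\{p,v\}$ and $\{p',v'\}$ are distinct pairs at equal distance, which we have also excluded. So every isometric action is trivial, including the universal one.
\end{proof}

\begin{remark}\label{re.sharp}
The hypotheses cannot be dropped.
\begin{itemize}
\item The flip of a two-point space is an isometry for every metric.
\item If $X$ has two isolated points, their transposition is Lipschitz for every metric.
\item By the Arzel\`a--Ascoli theorem, every action is $\omega$-continuous for \emph{some} $\omega$. The generic member of $\bM$ is a Cantor set \cite{rou}, and so carries faithful actions of all the quantum permutation groups $S_n^+$. No residual set can therefore work for all moduli at once.
\end{itemize}
\end{remark}

\end{document}
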